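\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Open}{\mathbf{Open}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cell}{\mathbf{Cell}}
\newcommand{\Rdtop}{\mathbb{R}^d\textrm{-}\mathbf{Top}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\step}{step}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{^{-1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
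\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}

\title{Optimal Convergence between Reeb Space and Mapper\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reeb space of a map $f:\X\to\R^d$ records the components of its fibers, and mapper discretizes it by means of a cover of the range. Munch and Wang proved that the categorical representations of the two objects are within the resolution of the cover in the interleaving distance. For $d=1$ the mapper graph is now known to achieve half of the resolution.

In this paper, we determine exactly how well the Reeb space can be recovered from mapper, for every dimension, every norm and every good cover of $\R^d$. If the approximation may be any functor, the optimal error is half the step of the cover, a quantity that can be arbitrarily smaller than the resolution. If the approximation must be a space, the optimal error is the largest circumradius of the intersection of the cover elements through a point. We also find the optimal error of a space built from the classical mapper complex. In terms of the resolution alone, the best constants are $1/2$ for functors and, in the Euclidean norm, Jung's constant $\sqrt{d/(2d+2)}$ for spaces. The upper bounds need no hypothesis on $\X$. For piecewise linear data and grid covers, we construct a finite graph that attains half the step in every dimension.
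\end{abstract}

\section{Introduction}

\subparagraph*{Motivation and prior work.}
Several quantities measured on one domain form a map $f:\X\to\R^d$. The Reeb space~\cite{EHP} summarizes such a map by collapsing each component of each fiber to a point. In applications one usually computes mapper~\cite{SMC}, or its variant the Joint Contour Net~\cite{CD}, in which fibers are replaced by the preimages of the elements of a cover $\UU$. It is therefore important to know how much of the Reeb space survives this discretization.

Munch and Wang~\cite{MW} gave a guarantee in all dimensions, building on the categorical description of Reeb graphs by de Silva et al.~\cite{SMP}. They represent the Reeb space by a functor $\CC(\X,f)$ on the open sets of $\R^d$ and mapper by a functor $\CC_K(\X,f)$ on the nerve $K$ of the cover. A third functor $\PP_K$ converts the second kind of object into the first. For compact $\X$ and a finite good cover whose elements have diameter at most $\res(\UU)$, their Theorem~4.1 states that
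\begin{equation}\label{eq:MW}
d_I\bigl(\CC(\X,f),\PP_K\CC_K(\X,f)\bigr)\le \res(\UU).
\end{equation}
They deduce convergence of spaces for $d=1$ and leave the corresponding statement for $d>1$ open.

Most later work concerns $d=1$. Carri\`ere and Oudot~\cite{CO} compared mapper and its multinerve version with the Reeb graph, and Carri\`ere et al.~\cite{CMO} studied minimax rates in the size of a random sample. Brown et al.~\cite{BBMW} proved the bound $\res(\UU)$ for an enhanced mapper graph, defined through the intersection of the cover elements containing a point. The closest result to ours is due to Pegoraro et al.~\cite[Section~3.4]{PCC}. They place the vertices of the mapper graph at the midpoints of the intervals, obtain the bound $\res(\UU)/2$, and show that the factor $1/2$ is sharp for this construction. For general ranges, Botnan et al.~\cite{BCM} obtained a result of the same type as~\eqref{eq:MW} from a Kan extension that they call pixelization. Dey et al.~\cite{DMW} bounded a Gromov--Hausdorff distance between the Reeb space and the vertex set of mapper by $5\res(\UU)$.

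These bounds analyze particular constructions. We ask for the smallest error that \emph{any} construction can guarantee, given the cover and the mapper.

\subparagraph*{Contributions.}
We answer this question for each good cover of $\R^d$. In the setting of~\eqref{eq:MW}, the optimal error is half the \emph{step} of the cover (Theorem~\ref{thm:cat}). If the output has to be a space over $\R^d$, the optimal error is in general larger, and it equals the \emph{radius} of the cover (Theorem~\ref{thm:geo}). If only the classical mapper complex is available, the mapper graph drawn on circumcenters is optimal among spaces (Theorem~\ref{thm:classical}). This extends the bound of~\cite{PCC} to all $d$ and supplies a lower bound against every competing construction. The best constants in terms of the resolution follow (Corollary~\ref{cor:constants}).

For finite mappers one can do better than the radius, but only by giving up functoriality. We give such a construction and show that it is optimal for all grid covers (Theorem~\ref{thm:finite}). Finally, we check that the interleaving distance separates Reeb spaces for all $d$ (Proposition~\ref{prop:metric}). Our geometric bounds therefore give the convergence of spaces anticipated in~\cite[Section~9]{MW}.

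\section{Topological Notions}

Fix a norm on $\R^d$. We write $B(c,r)$ for a closed ball, and $I^\e=\{y\mid \dist(y,I)<\e\}$ for $\e>0$. Then $(I^\e)^\delta=I^{\e+\delta}$, and $B(y,\e)\subseteq I^\e$ whenever $I$ is open and $y\in I$.

A nonempty bounded set $S$ lies in a closed ball of least radius $\rad S$. We choose one such ball and call its center $c(S)$. By compactness of balls, $\rad S$ is the supremum of the radii of the finite subsets of $S$. Let $J\le1$ be the least constant with $\rad S\le J\diam S$ for all $S$. Then $J=1/2$ for the maximum norm. For the Euclidean norm, Jung's theorem~\cite{Jung} gives $J=\sqrt{d/(2d+2)}$, attained by the regular simplex.

\subparagraph*{Reeb space.}
An \emph{$\R^d$-space} $(\X,f)$ is a topological space with a continuous map $f:\X\to\R^d$. A subset or a path of $\X$ \emph{lies over} $I$ if $f$ maps it into $I$. The \emph{Reeb space} $\RR(\X,f)$ is the quotient of $\X$ by the connected components of the fibers of $f$, with its induced map to $\R^d$. For piecewise linear (PL) maps these are also the path components of the fibers.

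\subparagraph*{Mapper.}
A \emph{cover} $\UU=\{U_\alpha\}$ is a nonempty, locally finite family of nonempty open subsets of $\R^d$ with $\res(\UU)=\sup_\alpha\diam U_\alpha<\infty$. Let $\Omega$ be its union and $K$ its nerve, and put $\UU_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha$ for $\sigma\in K$. The cover is \emph{good} if every $\UU_\sigma$ is contractible. \emph{Data} means any $\R^d$-space with $f(\X)\subseteq\Omega$.

The \emph{classical mapper} $M(\X,f)$ is the simplicial complex with a vertex $(\alpha,V)$, labeled $\alpha$, for each path component $V$ of each $f\inv(U_\alpha)$. Vertices span a simplex when their sets $V$ share a point. The $1$-skeleton is the \emph{mapper graph}. Simplicial complexes carry the weak topology.

\subparagraph*{Step and radius.}
For $y\in\Omega$ let $\sigma(y)=\{\alpha\mid y\in U_\alpha\}$ and $N(y)=\UU_{\sigma(y)}$. These neighborhoods also underlie the construction of~\cite{BBMW}. The conditions $z\in N(y)$, $\sigma(z)\supseteq\sigma(y)$ and $N(z)\subseteq N(y)$ are equivalent. Call a nonempty set $S\subseteq\Omega$ \emph{nested} if the sets $N(y)$, $y\in S$, are totally ordered by inclusion.

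\begin{definition}
The step, radius, vertex radius and nested radius of $\UU$ are
\begin{align*}
\step(\UU)&=\sup_{y\in\Omega}\ \sup_{z\in N(y)}\|y-z\|, &
\rad(\UU)&=\sup_{y\in\Omega}\ \rad N(y),\\
\rad_0(\UU)&=\sup_{y\in\Omega}\ \min_{\alpha\in\sigma(y)}\rad U_\alpha, &
\kappa(\UU)&=\sup_{S\text{ nested}}\rad S .
\end{align*}
\end{definition}

The step is the supremum of the diameters of nested sets. A nested set lies in $N(y)$ for any of its points $y$ that minimizes $|\sigma(y)|$. Moreover $N(y)\subseteq U_\alpha\cap B(y,\step(\UU))$ for $\alpha\in\sigma(y)$. Omitting $\UU$ from the notation, we obtain
\begin{equation}\label{eq:ineq}
0<\tfrac12\step\le\kappa\le\rad\le\rad_0\le J\res,\qquad \kappa\le J\step,\qquad \rad\le\step\le\res.
\end{equation}

\section{Categorical Notions}

\subparagraph*{Categorical Reeb space and categorical mapper.}
We use the definitions of~\cite{MW}. The $\R^d$-spaces and the continuous function-preserving maps form the category $\Rdtop$. Let $\Open(\R^d)$ be the poset of open sets, $\Cell(K)$ the face poset of $K$, and $\pi_0$ the functor of path components. The \emph{categorical Reeb space} and the \emph{categorical mapper} are
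\begin{align*}
\CC(\X,f)&:\Open(\R^d)\to\Set, & I&\mapsto\pi_0f\inv(I),\\
\CC_K(\X,f)&:\Cell(K)^\op\to\Set, & \sigma&\mapsto\pi_0f\inv(\UU_\sigma).
\end{align*}
Both are functorial in the data, and so is $M$, with label-preserving simplicial maps as arrows. We write $[x]$ for the path component of $x$. The functor in~\eqref{eq:MW} is given by $\PP_K(F)(I)=\colim_{\UU_\sigma\cap I\ne\emptyset}F(\sigma)$.

\subparagraph*{Interleaving distance.}
An \emph{$\e$-interleaving} of $F,G:\Open(\R^d)\to\Set$ consists of maps $\phi_I:F(I)\to G(I^\e)$ and $\psi_I:G(I)\to F(I^\e)$, natural in $I$, such that $\psi_{I^\e}\phi_I$ and $\phi_{I^\e}\psi_I$ are the maps induced by $I\subseteq I^{2\e}$. The infimum $d_I(F,G)$ of such $\e$ is an extended pseudometric~\cite[Theorem~5.2]{MW}, and an $\e$-interleaving exists for every $\e>d_I(F,G)$. The distance between two $\R^d$-spaces means the distance between their images under $\CC$.

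\subparagraph*{Rules.}
A \emph{rule} takes a mapper as its input and gives isomorphic outputs on isomorphic inputs. It may depend on the cover in any way. The input is the categorical mapper unless we say otherwise. A rule is \emph{categorical} if its outputs lie in $\Set^{\Open(\R^d)}$, and \emph{geometric} if they lie in $\Rdtop$. Composing a geometric rule with $\CC$ gives a categorical one. Every functor is a rule, but a rule need not act on arrows. The \emph{error} of a rule on a class of data is the supremum, over the class, of the distance from $\CC(\X,f)$ to the output.

\section{Main Results Overview}

The error of $\PP_K$ is exactly $\res(\UU)$, so~\eqref{eq:MW} cannot be improved without changing the functor. Indeed, let $y,z\in U_\alpha$ and let $\X$ be a single point over $y$. Then $\PP_K\CC_K(\X,f)(I)\neq\emptyset$ for every open $I\ni z$, and an $\e$-interleaving forces $y\in I^\e$.

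\subparagraph*{Categorical approximation.}
Our first result replaces $\PP_K$ by an optimal functor between the same two categories.

\begin{theorem}[Optimal Categorical Convergence]\label{thm:cat}
\leavevmode
\begin{enumerate}
\item[(i)] For every cover $\UU$ there is a functor $\QQ_K:\Set^{\Cell(K)^\op}\to\Set^{\Open(\R^d)}$ such that, for all data,
\[
d_I\bigl(\CC(\X,f),\QQ_K\CC_K(\X,f)\bigr)\le\tfrac12\step(\UU).
\]
\item[(ii)] If $\UU$ is a good cover of $\R^d$, every categorical rule has error at least $\frac12\step(\UU)$, even on PL maps on finite graphs.
\end{enumerate}
\end{theorem}

\subparagraph*{Geometric approximation.}
The output of $\QQ_K$, like that of $\PP_K$, need not be the categorical Reeb space of any space. Requiring a space changes the answer.

\begin{theorem}[Optimal Geometric Convergence]\label{thm:geo}
\leavevmode
\begin{enumerate}
\item[(i)] For every cover $\UU$ there is a functor $\GG_K:\Set^{\Cell(K)^\op}\to\Rdtop$, whose values are simplicial complexes with simplexwise affine maps, such that, for all data,
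\[
d_I\bigl((\X,f),\GG_K\CC_K(\X,f)\bigr)\le\rad(\UU).
\]
\item[(ii)] If $\UU$ is a good cover of $\R^d$, every geometric rule has error at least $\rad(\UU)$ on compact metrizable data. If the rule is a functor, this holds already on PL maps on finite graphs.
\end{enumerate}
\end{theorem}

The classical mapper holds less information, since it does not count the components over an intersection. Delete from the mapper graph the vertices $(\alpha,V)$ with $\rad U_\alpha>\rad_0(\UU)$. Nothing is deleted if the cover elements have equal radii, or if none of them is redundant. Send each remaining vertex $(\alpha,V)$ to $c(U_\alpha)$ and extend affinely over the edges. We call the result the \emph{centered mapper graph}. It depends functorially on $M(\X,f)$.

\begin{theorem}[Optimality of the Mapper Graph]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item[(i)] For every cover and all data, the centered mapper graph is within interleaving distance $\rad_0(\UU)$ of $(\X,f)$.
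\item[(ii)] If $\UU$ is a good cover of $\R^d$, every geometric rule whose input is the labeled complex $M(\X,f)$ has error at least $\rad_0(\UU)$ on compact metrizable data. If the rule is a functor, this holds already on PL maps on finite graphs.
\end{enumerate}
\end{theorem}

\subparagraph*{Finite mappers.}
Call a categorical mapper $F$ \emph{finite} if $\bigsqcup_\sigma F(\sigma)$ is finite. This is the case for PL maps on finite complexes when the cover elements are convex, because each simplex then meets $f\inv(\UU_\sigma)$ in a convex set. Theorem~\ref{thm:geo}(ii) leaves room for a better rule that is not a functor and only treats finite mappers. Such a rule exists.

\begin{theorem}[Finite Mappers]\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(i)] For every cover $\UU$ there is a rule that turns each finite categorical mapper into a finite graph with a PL map to $\R^d$ and has error at most $\kappa(\UU)$ on all data with finite mapper.
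\item[(ii)] If $\UU$ covers $\R^d$ by convex sets, the least error of a geometric rule on PL maps on finite complexes lies between $\frac12\step(\UU)$ and $\kappa(\UU)$. The two bounds agree for the maximum norm. They also agree for every $\ell^p$ norm if $\UU$ is a product of covers of $\R$ by intervals.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:constants}
Give $\R^d$ the Euclidean norm. The least constant $C$ such that every cover admits a rule with error at most $C\res(\UU)$ is $1/2$ for categorical rules and $\sqrt{d/(2d+2)}$ for geometric rules. The constants are the same for all data and for PL maps on finite graphs.
\end{corollary}

\subparagraph*{Summary.}
Along a sequence of good covers of $\R^d$, the categorical mapper recovers the Reeb space with error tending to zero if and only if the step tends to zero. The resolution may stay constant.

As an example, take the cubes $(0,ks)^d+s\mathbb Z^d$, for an integer $k\ge2$, in the Euclidean norm. In each coordinate, $N(y)$ runs from the nearest multiple of $s$ strictly below that coordinate of $y$ to the nearest one strictly above it. Hence $\res=ks\sqrt d$ and $\step=\rad=s\sqrt d$. The errors are as follows.

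\begin{center}
\begin{tabular}{lll}
\hline
Construction & Error in general & Error on the grid\\
\hline
$\PP_K$ of~\cite{MW} & $\res$ & $\res$\\
best space, from the classical mapper & $\rad_0$ & $\res/2$\\
best space, from the categorical mapper & $\rad$ & $\res/k$\\
best categorical rule & $\step/2$ & $\res/(2k)$\\
best space, for PL data and a convex cover & in $[\step/2,\kappa]$ & $\res/(2k)$\\
\hline
\end{tabular}
\end{center}

We prove the upper bounds in Sections~\ref{sec:cat} and~\ref{sec:geo}, and the lower bounds in Section~\ref{sec:lower}.

\section{Interleaving Distance between Reeb Spaces}

We will build interleavings from set-valued maps. Interleavings of Reeb graphs are described in a similar way in~\cite{BMW}.

\begin{definition}
An \emph{$\e$-shadow} of $(\X,f)$ in $(\Y,g)$ assigns to each $x\in\X$ a nonempty path connected set $S(x)\subseteq\Y$ lying over $B(f(x),\e)$, with the following property. For every path $\gamma$ in $\X$ and every $t$, the set $S(\gamma(s))$ meets $S(\gamma(t))$ for all $s$ close to $t$.
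\end{definition}

\begin{lemma}\label{lem:shadow}
Let $\e>0$, let $S$ be an $\e$-shadow of $(\X,f)$ in $(\Y,g)$, and let $S'$ be one of $(\Y,g)$ in $(\X,f)$. Suppose that for each $x\in\X$ there are $p\in S(x)$ and a path over $B(f(x),2\e)$ from $x$ to $S'(p)$. Suppose the same with the two spaces exchanged. Then $\phi_I[x]=[S(x)]$ and $\psi_I[p]=[S'(p)]$ define an $\e$-interleaving.
\end{lemma}

\begin{proof}
If $f(x)\in I$, then $S(x)$ lies in a single path component of $g\inv(I^\e)$. This component is locally constant, hence constant, along any path over $I$. So $\phi_I$ is well defined, and it is natural in $I$. The same holds for $\psi$. For $p$ as in the hypothesis, $\psi_{I^\e}\phi_I[x]=[S'(p)]=[x]$ in $\pi_0f\inv(I^{2\e})$. The other identity is symmetric.
\end{proof}

\subparagraph*{Separation of Reeb spaces.}
Following~\cite{BGW,DMW}, let $d_f(x,x')$ be the infimum of $\diam f(\gamma)$ over all paths $\gamma$ from $x$ to $x'$. This is an extended pseudometric on $\X$. For constructible data and $d=1$, the next statement is in~\cite{SMP}. Its proof below is the usual compactness argument for the Gromov--Hausdorff distance.

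\begin{proposition}\label{prop:metric}
Let $\X$ and $\Y$ be compact, Hausdorff and locally path connected. Then $d_I((\X,f),(\Y,g))=0$ if and only if $\RR(\X,f)\cong\RR(\Y,g)$ in $\Rdtop$.
\end{proposition}

\begin{proof}
The quotient map onto the Reeb space has connected fibers, so it induces a bijection between the connected components over any open $I$. In $f\inv(I)$ these are the path components. Thus $\RR(\X,f)$ determines $\CC(\X,f)$, which proves the ``if'' direction.

Two points in one component of $f\inv(y)$ are joined by a path over every open ball around $y$, so they are at $d_f$-distance zero. Conversely, suppose $d_f(x,x')=0$. Then $x'$ lies in the component of $x$ in the compact set $f\inv(B(f(x),1/n))$ for every $n$, and the decreasing intersection of these components is a connected subset of the fiber. So $d_f$ induces an extended metric on $\RR(\X,f)$. By local path connectedness, the identity from the quotient topology to the metric topology is continuous. By compactness it is a homeomorphism.

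Take an $\e$-interleaving. Choose $a_\e(x)$ in the component $\phi_O[x]$, where $O$ is the open ball of radius $\e$ around $f(x)$, and define $b_\e:\Y\to\X$ in the same way. Then
\[
\|ga_\e(x)-f(x)\|\le2\e,\qquad d_g(a_\e x,a_\e x')\le d_f(x,x')+4\e,\qquad d_f(x,b_\e a_\e x)\le8\e .
\]
The second inequality is naturality for $I=f(\gamma)^\e$. The third is the interleaving identity for the open ball of radius $2\e$ around $f(x)$. The symmetric inequalities hold as well. If $d_I=0$, put $\e=1/n$ and take pointwise limits in the compact Reeb spaces along a nonprincipal ultrafilter. By the inequalities, the limits induce $1$-Lipschitz, function-preserving, mutually inverse maps between the Reeb spaces.
\end{proof}

\section{Convergence between Mapper and Reeb Space}\label{sec:cat}

Let $\e=\step(\UU)/2$. For an open set $I$, define
\[
K^I=\{\sigma\in K\mid\UU_\sigma\subseteq I^\e\},\qquad
W(I)=\bigcup_{\sigma\in K^I}\UU_\sigma,\qquad
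\QQ_K(F)(I)=\colim_{\sigma\in K^I}F(\sigma).
\]
Since $K^I$ grows with $I$, this defines a functor $\QQ_K$. It is a left Kan extension, as in the lower pixelization of~\cite{BCM}, evaluated on the thickening by half a step. The following lemma is the analogue of~\cite[Lemma~7.1]{MW}.

\begin{lemma}\label{lem:glue}
The map $\QQ_K\CC_K(\X,f)(I)\to\pi_0f\inv(W(I))$ induced by inclusions is a bijection, natural in $I$.
\end{lemma}

\begin{proof}
Let $x$ lie over $W(I)$. Every $\sigma\in K^I$ with $f(x)\in\UU_\sigma$ is a face of $\sigma(f(x))$, and $\sigma(f(x))\in K^I$. Hence the classes $[x]\in\pi_0f\inv(\UU_\sigma)$, for all these $\sigma$, have one common image in the colimit. The sets $\UU_\sigma$ are open, so this image is locally constant along paths over $W(I)$. This defines the inverse map. Naturality holds because all maps are induced by inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}(i)]
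By definition, $W(I)\subseteq I^\e$. If $y\in I\cap\Omega$, then $N(y)\subseteq B(y,2\e)\subseteq(I^\e)^\e$, so $y\in W(I^\e)$. Therefore
\[
f\inv(W(I))\subseteq f\inv(I^\e)\qquad\text{and}\qquad f\inv(I)\subseteq f\inv(W(I^\e)).
\]
Apply $\pi_0$ and Lemma~\ref{lem:glue}. The resulting maps form an $\e$-interleaving, since every diagram of inclusions between subspaces of $\X$ commutes.
\end{proof}

\section{Geometric Representations}\label{sec:geo}

\subparagraph*{The mapper poset.}
For $F:\Cell(K)^\op\to\Set$, let $Q$ be the set of pairs $(\sigma,v)$ such that $\sigma=\sigma(y)$ for some $y\in\Omega$ and $v\in F(\sigma)$. Put $(\sigma',v')\le(\sigma,v)$ if $\sigma'\supseteq\sigma$ and $F$ sends $v'$ to $v$. We define $\GG_K(F)$ to be the order complex $|Q|$, with the simplexwise affine map $g$ that sends the vertex $(\sigma,v)$ to $c(\UU_\sigma)$. A natural transformation induces a monotone map of posets that fixes the first coordinate, so $\GG_K$ is a functor.

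Now let $F=\CC_K(\X,f)$. Then $|Q|$ is a subcomplex of the barycentric subdivision of the multinerve mapper of~\cite{CO}. For $q=(\sigma,v)$, write $\X_q$ for the nonempty path connected subset $v$ of $\X$. Put $\mu(x)=(\sigma(f(x)),[x])\in Q$. We use two facts.
\begin{enumerate}
\item[(Q1)] $x\in\X_q$ if and only if $\mu(x)\le q$.
\item[(Q2)] For a path $\gamma$ in $\X$ and any $t$, we have $\mu(\gamma(s))\le\mu(\gamma(t))$ for all $s$ close to $t$.
\end{enumerate}
The first is immediate from the definitions. The second holds because $\gamma$ stays over the open set $N(f(\gamma(t)))$ on an interval around $t$.

\begin{proof}[Proof of Theorem~\ref{thm:geo}(i)]
Let $r=\rad(\UU)$. For $x\in\X$ let $S(x)=|Q_{\ge\mu(x)}|$, a cone. For $p\in|Q|$ let $S'(p)=\X_q$, where $q$ is the least vertex of the simplex that contains $p$ in its interior. By (Q1),
\begin{equation}\label{eq:sym}
p\in S(x)\iff x\in S'(p).
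\end{equation}
If $x\in\X_q$, then $\|f(x)-g(q)\|\le r$. By convexity, $\|f(x)-g(p)\|\le r$ for all pairs in~\eqref{eq:sym}.

Along a path in $\X$, (Q2) gives $S(\gamma(s))\supseteq S(\gamma(t))$ for $s$ close to $t$. Along a path in $|Q|$, the simplex of $\gamma(t)$ is a face of the simplex of $\gamma(s)$ for $s$ close to $t$, so $S'(\gamma(s))\subseteq S'(\gamma(t))$. Thus $S$ and $S'$ are $r$-shadows. By~\eqref{eq:sym}, Lemma~\ref{lem:shadow} applies with constant paths.
\end{proof}

The same proof gives a Gromov--Hausdorff bound. It may be compared with the bound $5\res(\UU)$ of~\cite{DMW}, which uses a different metric model of mapper.

\begin{corollary}
If $\X$ is path connected, then $d_{GH}\bigl((\X,d_f),(|Q|,d_g)\bigr)\le\rad(\UU)$.
\end{corollary}

\begin{proof}
Let $(x,p)$ and $(x',p')$ belong to the correspondence~\eqref{eq:sym}. If $x$ and $x'$ are joined over an open set $I$, then $p$ and $p'$ are joined over $I^r$, whose diameter is at most $\diam I+2r$. The same holds with the roles exchanged. So the correspondence has distortion at most $2r$.
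\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(i)]
Let $r=\rad_0(\UU)$. The cover elements of radius at most $r$ still cover $\Omega$. Let $S(x)$ be the complete subgraph on the retained vertices $(\alpha,V)$ with $x\in V$. It is nonempty, and it lies over $B(f(x),r)$ by convexity. If a path is in $V$ at time $t$, it is in $V$ at nearby times. So $S$ is an $r$-shadow.

For a vertex put $S'(\alpha,V)=V$. For an edge $e$ between $(\alpha,V)$ and $(\alpha',V')$, choose $x_e\in V\cap V'$ and put $S'(p)=\{x_e\}$ on the interior of $e$. Since $e\subseteq S(x_e)$, and $x_e$ belongs to the sets at both ends of $e$, this is an $r$-shadow too.

We have $x\in S'(p)$ for every vertex $p$ of $S(x)$, and $p\in S(x)$ for every $p$ and every $x\in S'(p)$. Hence Lemma~\ref{lem:shadow} applies.
\end{proof}

\subparagraph*{Algorithm for finite mappers.}
Assume now that $F$ is finite, and write $\kappa=\kappa(\UU)$. The mapper does not reveal in which order a path of $\X$ visits the sets $\X_q$. We therefore draw edges that try all possible routes in turn. A point of $\X$ that follows such an edge moves when the route suits it and waits otherwise.

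For $q=(\sigma,v)\in Q$ let $A_q=\{y\in\Omega\mid\sigma(y)=\sigma\}$, so that $f(x)\in A_{\mu(x)}$. Chains in $Q$ are always nonempty. For a chain $\theta$, the set $A_\theta=\bigcup_{q\in\theta}A_q$ is nested. With $c_\theta=c(A_\theta)$ we thus have $A_\theta\subseteq B(c_\theta,\kappa)$. A \emph{word} is a finite sequence of chains, called its letters. It is a \emph{$q$-word} if every letter has maximum $q$.

Given data with mapper $F$ and a number $\delta>0$, put
\[
R_\theta=\X_{\max\theta}\cap f\inv(A_\theta^\delta).
\]
A word $\theta_1\cdots\theta_j$ \emph{carries} $x$ to $x'$ if $x$ is joined to $x'$ by a concatenation of $j$ paths, the $i$-th of which lies in $R_{\theta_i}$. Carrying is compatible with concatenating and reversing words. It is preserved when letters are enlarged, since $\theta\subseteq\theta'$ implies $R_\theta\subseteq R_{\theta'}$. If $\mu(x)\in\theta$, then $x\in R_\theta$, so $x$ can \emph{wait} during the letter $\theta$.

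\begin{lemma}\label{lem:descend}
For each $x\in\X$ there are a minimal element $m$ of $Q$, a chain $\theta$ with minimum $m$ and maximum $\mu(x)$, and a path in $R_\theta$ from $x$ to $\X_m$.
\end{lemma}

\begin{proof}
We use induction on $q=\mu(x)$. If $q$ is minimal, take $\theta=\{q\}$. Otherwise $\X_q$ contains a point with $\mu<q$. Join $x$ to it by a path $\gamma$ in $\X_q$. By (Q2), the set of times with $\mu\gamma<q$ is open, and it omits $0$. If $t$ is its infimum, then $\mu\gamma=q$ on $[0,t]$. So there is $t'>t$ with $\mu(\gamma(t'))<q$ and $\gamma([0,t'])\subseteq R_{\{q\}}$. Apply the induction hypothesis to $\gamma(t')$ and add $q$ to the chain.
\end{proof}

\begin{lemma}\label{lem:word}
Let $q\in Q$ and let $m,m'\le q$ be minimal. There is a $q$-word $w(q,m,m')$, constructed from the poset $Q$ alone, that carries every point of $\X_m$ to every point of $\X_{m'}$, for all data with mapper $F$ and all $\delta>0$.
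\end{lemma}

\begin{proof}
We use induction on $q$. If $q$ is minimal, then $R_{\{q\}}=\X_q$ is path connected and the single letter $\{q\}$ suffices. Otherwise, let $k\ge1$ be the number of connected components of the poset $Q_{<q}$.

Two minimal elements $m,m'$ of the same component are linked by a sequence of minimal elements in which consecutive terms have a common upper bound in $Q_{<q}$. Concatenate the words given by induction and add $q$ to every letter. We obtain a $q$-word $v(m,m')$ that carries every point of $\X_m$ to every point of $\X_{m'}$. This settles the case $k=1$, so assume $k\ge2$.

Let $\Sigma=\mu\inv(q)$. Its points can wait during any $q$-word. A \emph{ladder} is a chain $\theta$ with maximum $q$ whose minimum $m_\theta$ is minimal in $Q$. Say that $x\in\Sigma$ \emph{borders} a component $E$ of $Q_{<q}$ if some ladder $\theta$ with $m_\theta\in E$ carries $x$ to a point of $\X_{m_\theta}$.

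For a path $\gamma$ in $\X_q$, the sets $\Gamma_E=\{t\mid\mu(\gamma(t))\in E\}$ are disjoint, and they are open by (Q2). The complement of their union is $\gamma\inv(\Sigma)$. We claim:
\begin{itemize}
\item[$(*)$] If $t$ is a boundary point of $\Gamma_E$ in $[0,1]$, then $\gamma(t)$ lies in $\Sigma$ and borders $E$.
\end{itemize}
Indeed, $t$ belongs to none of the disjoint open sets, so $\gamma(t)\in\Sigma$. A short piece of $\gamma$ leads, within $R_{\{q\}}$, from $\gamma(t)$ to a point with $\mu\in E$. From there apply Lemma~\ref{lem:descend} and add $q$ to the chain.

\emph{Moving between points of $\Sigma$.} Let $D$ be the concatenation, in any order, of the blocks
\[
\theta\ v(m_\theta,m_{\theta'})\ \theta'
\]
over all ordered pairs of ladders whose minima lie in the same component. If $x,x'\in\Sigma$ border the same component, then $D$ carries $x$ to $x'$: wait at $x$ until the appropriate block, use it, and then wait at $x'$. If $x$ and $x'$ are joined by a path in $\Sigma$, then $D$ again carries $x$ to $x'$, by moving during its first letter.

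Now let $x,x'\in\Sigma$ be arbitrary, and join them by a path $\gamma$ in $\X_q$. If $\gamma$ leaves $\Sigma$, choose $E$ with $\Gamma_E\ne\emptyset$ and $\inf\Gamma_E$ least. The path stays in $\Sigma$ up to time $\inf\Gamma_E$, and $(*)$ applies to both $\inf\Gamma_E$ and $\sup\Gamma_E$. So $D^2$ carries $x$ to $\gamma(\sup\Gamma_E)\in\Sigma$. The rest of $\gamma$ does not visit $E$. After at most $k$ such rounds the rest of $\gamma$ lies in $\Sigma$. Therefore $D^{2k+1}$ carries every point of $\Sigma$ to every point of $\Sigma$.

\emph{Reaching $\Sigma$.} Let $E$ be the component of $m$. Since $k\ge2$, some path in $\X_q$ starts in $\X_m$ and visits another component. By $(*)$, some $x\in\Sigma$ borders $E$, by means of a ladder $\theta^*$ say. Let $D_m$ be the concatenation of the blocks
\[
v(m,m_\theta)\ \theta\ v(m_\theta,m)
\]
over all ladders with $m_\theta\in E$. Each block carries any point of $\X_m$ to itself, since the points of $\X_{m_\theta}$ can wait during $\theta$. The block of $\theta^*$ also carries any point of $\X_m$ to $x$, which is reached during the letter $\theta^*$ and can wait from then on. So $D_m$ carries every point of $\X_m$ to $x$.

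We may now take $w(q,m,m')=D_m\,D^{2k+1}\,\overline{D_{m'}}$, where the bar denotes reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
We build a graph $(\Y,g)$, making all choices once for each isomorphism class of $F$. There is a vertex $p_\theta$ over $c_\theta$ for every maximal chain $\theta$ of $Q$. For each $q\in Q$ and each ordered pair of maximal chains $\theta,\theta'$ containing $q$, add an edge from $p_\theta$ to $p_{\theta'}$. If $w(q,\min\theta,\min\theta')=\theta_1\cdots\theta_j$, let $g$ run on this edge through the polygonal path
\[
c_\theta,\ c_{\theta_1},\ \dots,\ c_{\theta_j},\ c_{\theta'},
\]
pausing on a subinterval at each $c_{\theta_i}$. Let $\Y_q$ be the union of the edges added for $q$. It is nonempty and connected, and it lies over the convex set $C_q=\bigcap_{y\in A_q}B(y,\kappa)$, whose diameter is at most $2\kappa$. If $q'\le q$, then $\Y_{q'}$ and $\Y_q$ share a vertex.

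Let $(\X,f)$ have mapper $F$, let $\delta>0$, and put $\e=\kappa+\delta$. By (Q2), $S(x)=\Y_{\mu(x)}$ is an $\e$-shadow.

In the other direction we define a continuous map $b:\Y\to\X$. Choose $b(p_\theta)\in\X_{\min\theta}$; this point lies over $A_\theta\subseteq B(c_\theta,\kappa)$. On an edge as above, Lemma~\ref{lem:word} provides $j$ paths leading from $b(p_\theta)$ to $b(p_{\theta'})$. Let $b$ traverse the $i$-th of them while $g$ pauses at $c_{\theta_i}$, and let $b$ be constant in between. Points of $R_{\theta_i}$ have values at distance less than $\e$ from $c_{\theta_i}$. By convexity, $\|fb-g\|<\e$ everywhere. Moreover $b(\Y_q)\subseteq\X_q$. Let $S'(p)$ be the path component of $b(p)$ in $f\inv(B(g(p),\e))$. Since $b$ is continuous and the inequality is strict, $S'$ is an $\e$-shadow.

It remains to check the hypotheses of Lemma~\ref{lem:shadow}. Let $q=\mu(x)$ and $p\in\Y_q$. Then $x$ and $b(p)$ are joined in $\X_q$, which lies over $N(f(x))\subseteq B(f(x),2\kappa)$ by~\eqref{eq:ineq}. Conversely, let $p\in\Y_q$ for some $q$, and put $x=b(p)\in S'(p)$. Then $\mu(x)\le q$, so $p$ is joined to $S(x)$ within $\Y_q$, which lies over $C_q\subseteq B(g(p),2\kappa)$. Hence $d_I((\X,f),(\Y,g))\le\kappa+\delta$. The graph does not depend on $\delta$, so we may let $\delta\to0$.
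\end{proof}

\section{Optimality}\label{sec:lower}

Let $\UU$ be a good cover of $\R^d$ and put $T=\res(\UU)$. Of goodness we use only that the open sets $\UU_\sigma$ are connected.

\subparagraph*{Test data.}
Fix a point $y$, a unit vector $u$, and a finite nonempty set $\Lambda$ of PL loops in $B(y,T)$ based at $y$. For $n\ge1$, the graph $\X_n$ has \emph{poles} $x_0,\dots,x_n$, all over $y$. Consecutive poles are joined by one arc for each $\lambda\in\Lambda$, which is mapped to $\R^d$ by $\lambda$. At each of $x_0$ and $x_n$ we attach a \emph{leg}, mapped affinely onto the segment from $y$ to $y+5Tu$. Let $\W_n$ be the quotient of $\X_n$ that identifies all poles. It consists of two legs and $n$ copies of each loop, attached at one point. Folding the copies together shows that $\W_1$ is a retract of $\W_n$ in $\Rdtop$.

We also need a version in which the mapper does not reveal $n$. Let $Z=\{0\}\cup\{1/j\mid j\ge1\}$. In $Z\times\Lambda\times[0,1]$, mapped to $\R^d$ by $(\zeta,\lambda,t)\mapsto\lambda(t)$, collapse $Z\times\Lambda\times\{0,1\}$ to a point. Attaching this point to $x_0$ turns $\X_n$ and $\W_n$ into compact, metrizable, path connected $\R^d$-spaces $\X_n^+$ and $\W_n^+$. Adding finitely many isolated points to $Z$ does not change its homeomorphism type. Hence all the $\W_n^+$ are isomorphic in $\Rdtop$.

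\begin{lemma}\label{lem:pinch}
Consider the quotient maps $\X_n\to\W_n$ and $\X_n^+\to\W_n^+$.
\begin{enumerate}
\item[(a)] If $N(y)$ contains a loop of $\Lambda$, they induce isomorphisms of categorical mappers.
\item[(b)] If each $U_\alpha\ni y$ contains a loop of $\Lambda$, they induce isomorphisms of labeled classical mappers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be open. If $y\notin O$, the quotient map is a homeomorphism over $O$. If $O$ contains a loop of $\Lambda$, all poles lie in one path component over $O$. A path in the quotient that avoids the image of the poles lifts. Any other path lifts, up to its first arrival at that image, to a path ending at a pole, because the finitely many poles have disjoint neighborhoods. The same applies to the reversed path. So in both cases the quotient map induces a bijection of path components over $O$.

Taking $O=\UU_\sigma$ proves (a), since $y\in\UU_\sigma$ implies $N(y)\subseteq\UU_\sigma$. In (b), taking $O=U_\alpha$ gives a bijection of vertices. Each component contains all of the poles or none of them, so it is the full preimage of its image. Thus the same collections of components intersect.
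\end{proof}

Choose a linear functional $\ell$ of norm one with $\ell(u)=1$, and let $H_s=\{z\mid\ell(z-y)>s\}$. Then $H_s^\e=H_{s-\e}$. For $T\le s<5T$, each of the four test spaces has exactly two path components over $H_s$, one in each leg.

\begin{proof}[Proof of Theorem~\ref{thm:cat}(ii)]
Let $z\in N(y)$ and $t=\|y-z\|>0$. Take $u=(y-z)/t$, and let $\Lambda$ consist of one loop in $N(y)$ through $z$. By Lemma~\ref{lem:pinch}, any rule gives isomorphic outputs for $\X_1$ and $\W_1$. By the triangle inequality, it suffices to show that $d_I(\X_1,\W_1)\ge t$.

Suppose that $(\phi,\psi)$ is an $\e$-interleaving of $\CC(\X_1)$ and $\CC(\W_1)$ with $\e<t$. Let $e,e'$ be the free ends of the legs of $\X_1$. The map $\phi$ sends their classes over $H_{T+\e}$ to components contained in the legs of $\W_1$. These legs meet, and they lie over $H_{\e-t}$. By naturality, $\phi$ identifies the classes of $e$ and $e'$ over $H_{2\e-t}$. Applying $\psi$ shows that $e$ and $e'$ are joined over $H_{-t}$. This is impossible, because $\X_1$ is an arc from $e$ to $e'$ that passes over $z\notin H_{-t}$.
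\end{proof}

The geometric lower bounds can exceed $\step(\UU)/2$, and we prove them by using all $n$ at once. A single path in the output can be cut into finitely many short pieces. If it has to be followed through every $\X_n$, then one of the pieces must be close to an entire loop.

\begin{lemma}\label{lem:key}
Let $0<\e<T$, and let $\X_n^*$ stand for $\X_n$ throughout or for $\X_n^+$ throughout. Suppose that $\Y_n$ is an $\R^d$-space that is $\e$-interleaved with $\X_n^*$, and that $\Y_1$ is a retract of $\Y_n$ in $\Rdtop$, for every $n\ge1$. Then the image of some loop of $\Lambda$ has radius at most $\e$.
\end{lemma}

\begin{proof}
Let $(\phi^n,\psi^n)$ be the interleavings, with $\phi^n$ going from $\X_n^*$ to $\Y_n$. Choose $p,p'\in\Y_1$ in the images under $\phi^1$ of the two components over $H_{T+4\e}$. These points lie over $H_{T+3\e}$. Their classes over $H_{T+\e}$ are distinct, because $\psi^1$ sends them to the two distinct components over $H_T$. On the other hand, $\X_1^*$ is path connected, so naturality for $I=\R^d$ gives a path $\gamma$ in $\Y_1$ from $p$ to $p'$.

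Fix $\delta>0$. Cut $\gamma$ at points $p=p_0,p_1,\dots,p_n=p'$ so that the $j$-th piece lies over an open ball $O_j$ of radius $\delta$. Put $O_0=O_{n+1}=H_{T+3\e}$. For this value of $n$, regard $\gamma$ as a path in $\Y_n$. Because of the retraction, $p$ and $p'$ still have distinct classes over $H_{T+\e}=O_0^{2\e}$. By the interleaving identity, $\psi^n_{O_0}[p]\ne\psi^n_{O_0}[p']$. These are therefore the two components of $\X_n^*$ over $H_{T+2\e}$.

For $0\le j\le n$, choose a point $w_j$ in the component $\psi^n_{O_j\cap O_{j+1}}[p_j]$. By naturality, $w_0$ and $w_n$ lie on different legs. For $1\le j\le n$, both $w_{j-1}$ and $w_j$ lie in $\psi^n_{O_j}[p_{j-1}]=\psi^n_{O_j}[p_j]$, so they are joined by a path over $O_j^\e$. Concatenating these paths gives a path $\omega$ from one leg to the other, with $n-1$ junction times. Reversing it if necessary, we assume that it starts on the leg at $x_0$.

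Each pole separates $\X_n^*$, so the first visits of $\omega$ to $x_0,\dots,x_n$ occur at times $t_0<\dots<t_n$. One of the $n$ intervals $(t_{i-1},t_i)$ contains no junction time. Then $\omega([t_{i-1},t_i])$ lies over a single $O_j^\e$. It contains one of the arcs from $x_{i-1}$ to $x_i$ entirely, since deleting an interior point from each of these arcs separates the two poles. Hence some loop lies in $O_j^\e$ and has radius at most $\e+\delta$. Since $\Lambda$ is finite and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:geo}(ii) and~\ref{thm:classical}(ii)]
Suppose that a geometric rule $\Phi$ has error less than $\e$, where $\e<\rad(\UU)\le T$. Choose $y$ with $\rad N(y)>\e$, and a finite subset of $N(y)$ whose radius exceeds $\e$. Let $\Lambda$ consist of one PL loop in $N(y)$ through this subset, and let $u$ be any unit vector.

If the error is taken over compact metrizable data, put $\Y_n=\Phi\CC_K(\X_n^+)$. By Lemma~\ref{lem:pinch}(a) we have $\Y_n\cong\Phi\CC_K(\W_n^+)$, so all the $\Y_n$ are isomorphic. If $\Phi$ is a functor and the error is taken over finite graphs, put $\Y_n=\Phi\CC_K(\X_n)\cong\Phi\CC_K(\W_n)$. Functors preserve retracts, so $\Y_1$ is a retract of $\Y_n$. In both cases Lemma~\ref{lem:key} contradicts the choice of the loop.

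For the classical mapper, suppose that the error is less than $\e<\rad_0(\UU)\le T$. Choose $y$ such that $\rad U_\alpha>\e$ for all $\alpha\in\sigma(y)$. Let $\Lambda$ consist of one loop of radius greater than $\e$ in each of these sets $U_\alpha$. The same argument applies, with $M$ in place of $\CC_K$ and with Lemma~\ref{lem:pinch}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
A convex cover is good, and the mappers in question are finite. So the bounds follow from Theorems~\ref{thm:cat}(ii) and~\ref{thm:finite}(i). For the maximum norm, $J=1/2$ and the bounds agree by~\eqref{eq:ineq}. For a product of covers with steps $s_1,\dots,s_d$, the set $N(y)$ is the product of the corresponding neighborhoods of the coordinates of $y$. Thus $\step(\UU)=\|(s_1,\dots,s_d)\|_p$. A nested set projects to a nested set in each factor, so it lies in a closed box with sides $s_1,\dots,s_d$. This box has radius $\step(\UU)/2$.
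\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
The upper bounds follow from Theorems~\ref{thm:cat}(i) and~\ref{thm:geo}(i) and from~\eqref{eq:ineq}. For the lower bounds, let $\Delta$ be an open regular simplex of diameter one. Take a grid cover by cubes of small diameter $\eta$, and let $\UU$ consist of $\Delta$ and the cubes not contained in $\Delta$. This is a convex cover of $\R^d$ of resolution one. The points of $\Delta$ at distance more than $\eta$ from its boundary belong to no other cover element. They form a regular simplex $\Delta_\eta$ whose diameter tends to one as $\eta\to0$. Hence $\step(\UU)\to1$, and Theorem~\ref{thm:cat}(ii) gives the categorical constant.

All one-point spaces over points $z\in\Delta_\eta$ have isomorphic mappers. Let $(\Y,g)$ be their common output under a geometric rule with error less than $\e$. The interleavings force $\Y\ne\emptyset$ and $g(\Y)\subseteq B(z,\e)$ for every $z\in\Delta_\eta$. So $\e\ge\rad\Delta_\eta$, which tends to $\sqrt{d/(2d+2)}$.
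\end{proof}

\section{Discussion}

The accuracy of the categorical mapper is governed by the neighborhoods $N(y)$, and not by the size of the cover elements. Increasing the overlap at a fixed resolution can make its error arbitrarily small. On grids, Theorem~\ref{thm:classical} shows that spaces built from the classical mapper gain nothing from this in the worst case.

Our upper bounds apply in particular to the finite covers used in~\cite{MW}. The lower bounds are stated for covers of all of $\R^d$, because the cover is fixed before the data. Since the test data lie over $B(y,5\res(\UU))$, parts (ii) of Theorems~\ref{thm:cat}--\ref{thm:classical} remain true for any good cover if the suprema are restricted to those $y$ for which this ball lies in $\Omega$.

Two variants are not settled here. For geometric rules that are not functors and only treat PL data, Theorem~\ref{thm:finite} determines the optimal error on a general convex cover of Euclidean space only up to the factor $2J<\sqrt2$. We also do not determine the optimal categorical rule whose input is the classical mapper.

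\begin{thebibliography}{99}

\bibitem{BGW}
Ulrich Bauer, Xiaoyin Ge, and Yusu Wang.
\newblock Measuring distance between {R}eeb graphs.
\newblock {\em Symposium on Computational Geometry}, 2014. arXiv:1307.2839.

\bibitem{BMW}
Ulrich Bauer, Elizabeth Munch, and Yusu Wang.
\newblock Strong equivalence of the interleaving and functional distortion metrics for {R}eeb graphs.
\newblock {\em Symposium on Computational Geometry}, 2015. arXiv:1412.6646.

\bibitem{BCM}
Magnus Bakke Botnan, Justin Curry, and Elizabeth Munch.
\newblock A relative theory of interleavings.
\newblock arXiv:2004.14286, 2020.

\bibitem{BBMW}
Adam Brown, Omer Bobrowski, Elizabeth Munch, and Bei Wang.
\newblock Probabilistic convergence and stability of random mapper graphs.
\newblock {\em Journal of Applied and Computational Topology}, 5:99--140, 2021.

\bibitem{CD}
Hamish Carr and David Duke.
\newblock Joint contour nets.
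\newblock {\em IEEE Transactions on Visualization and Computer Graphics}, 20(8):1100--1113, 2014.

\bibitem{CMO}
Mathieu Carri\`ere, Bertrand Michel, and Steve Oudot.
\newblock Statistical analysis and parameter selection for {M}apper.
\newblock {\em Journal of Machine Learning Research}, 19:1--39, 2018.

\bibitem{CO}
Mathieu Carri\`ere and Steve Oudot.
\newblock Structure and stability of the one-dimensional {M}apper.
\newblock {\em Foundations of Computational Mathematics}, 18:1333--1396, 2018.

\bibitem{SMP}
Vin de~Silva, Elizabeth Munch, and Amit Patel.
\newblock Categorified {R}eeb graphs.
\newblock {\em Discrete and Computational Geometry}, 55:854--906, 2016.

\bibitem{DMW}
Tamal~K. Dey, Facundo M\'emoli, and Yusu Wang.
\newblock Topological analysis of nerves, {R}eeb spaces, mappers, and multiscale mappers.
\newblock {\em Symposium on Computational Geometry}, 2017. arXiv:1703.07387.

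\bibitem{EHP}
Herbert Edelsbrunner, John Harer, and Amit~K. Patel.
\newblock Reeb spaces of piecewise linear mappings.
\newblock {\em Symposium on Computational Geometry}, pages 242--250, 2008.

\bibitem{Jung}
Heinrich Jung.
\newblock \"Uber die kleinste {K}ugel, die eine r\"aumliche {F}igur einschliesst.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 123:241--257, 1901.

\bibitem{MW}
Elizabeth Munch and Bei Wang.
\newblock Convergence between categorical representations of {R}eeb space and mapper.
\newblock {\em Symposium on Computational Geometry}, LIPIcs 51, pages 53:1--53:16, 2016. Numbering as in arXiv:1512.04108.

\bibitem{PCC}
Matteo Pegoraro, Alberto Conforti, and Mathieu Carri\`ere.
\newblock Building confidence regions for {R}eeb graphs using the interleaving distance.
\newblock arXiv:2607.08458, 2026.

\bibitem{SMC}
Gurjeet Singh, Facundo M\'emoli, and Gunnar Carlsson.
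\newblock Topological methods for the analysis of high dimensional data sets and {3D} object recognition.
\newblock {\em Eurographics Symposium on Point-Based Graphics}, 2007.

\end{thebibliography}

\end{document}
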